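\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\curl}{\operatorname{curl}}

\begin{document}

\title{Eccentric orbits and the Kehagias-Sfetsos solution of
Ho\v{r}ava-Lifshitz gravity: an obstruction for every finite $\omega$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The classical Solar System tests have been used to place lower bounds
on the parameter $\omega$ of the Kehagias-Sfetsos solution of
Ho\v{r}ava-Lifshitz gravity. We show that if planets and light must
also be admissible sources of the field equations, then every finite
$\omega$ is excluded, both in the test body limit and in the
Newtonian limit. The equations linearized about the exact
Kehagias-Sfetsos geometry have no solution for an eccentric orbit, a
deflected light pulse, or a radar echo. Any stationary spherical
vacuum that admits such a source is exactly Schwarzschild in the
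region swept by it. For bodies of arbitrary mass, a post-Newtonian
expansion valid in any one ball of empty space forces the whole
exterior potential to be static. Without assuming an expansion, we
prove an inequality, independent of $\omega$, which shows that a
Newtonian limit of Kehagias-Sfetsos type has constant total potential
energy. This rules out all eccentric Kepler orbits. The results hold
for minimally coupled matter and for every value of the Cotton
coupling.
\end{abstract}

\maketitle

\section{Introduction}

Ho\v{r}ava's theory of gravity \cite{Horava} improves the ultraviolet
behavior of general relativity (GR) by introducing a preferred
foliation of spacetime, together with terms of higher order in the
spatial curvature. Its infrared modified version \cite{KS,Park} has a
static, asymptotically flat vacuum, found by Kehagias and Sfetsos
(KS). Besides the mass, this solution contains a coupling constant
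$\omega$, and GR corresponds to $\omega=\infty$.

In Ref.~\cite{HKL}, Harko, Kov\'acs and Lobo compared the geodesics
of the KS metric with the perihelion precession of Mercury, the solar
deflection of light and the radar echo delay. They concluded that all
three are reproduced if $\omega\geq 9.2\times10^{-26}\,{\rm cm}^{-2}$.
Light deflection was studied further in Refs.~\cite{Liu,Horvath},
while in Ref.~\cite{Iorio} the bound was tightened with planetary
precession and ranging data. The same metric occurs in
four-dimensional Einstein-Gauss-Bonnet gravity, with coupling
$1/2\omega$, and the LAGEOS limit quoted in Ref.~\cite{Clifton}
corresponds to $\omega\gtrsim5\times10^{-15}\,{\rm cm}^{-2}$. In
Ref.~\cite{GW}, the coefficient of $k^4$ in the dispersion relation
of gravitational waves was bounded above by
$1.9\times10^{2}\,{\rm eV}^{-2}$. In the KS theory this coefficient
is $2/\omega$, which gives $\omega\gtrsim3\times10^{7}\,{\rm cm}^{-2}$
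if the Cotton terms are neglected. All these results allow every
sufficiently large $\omega$.

On the other hand, the field equations are known to imply an
additional constraint with no analogue in GR
\cite{LiPang,BPS,HKG,DP}. Static fields satisfy it identically, so it
plays no part in deriving the KS metric. In Refs.~\cite{CNPS,BPS} it
was argued that the associated scalar mode is strongly coupled, and
in Ref.~\cite{HKG} that the lapse must vanish asymptotically for
generic initial data. These arguments do not decide whether a given
motion of matter can be accommodated. A suitable non-generic
foliation may exist, as happens when the higher order terms are
omitted \cite{BR}. Moreover, nonlinear effects may restore GR where
perturbation theory fails, as in examples of the projectable theory
\cite{Vain}.

Here we determine what the additional constraint implies for orbital
motion, in the two limits in which Solar System dynamics is
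formulated. For test bodies we treat all stationary spherical vacua,
exactly in the solar mass and in $\omega$. For gravitating bodies we
use the Newtonian limit, with no symmetry assumption. Our main result
is the inequality (\ref{main}), which bounds the variation of the
Newtonian potential energy by the departure of the field from the KS
form. It is nonperturbative in the foliation, and therefore also
covers the strongly coupled regime. In both limits, the lower bounds
on $\omega$ are replaced by the exclusion of all finite values.

The action, the KS solution and the constraint are presented in
Sec.~\ref{sec2}. In Sec.~\ref{sec3} we treat the three classical
tests, and then the motion of gravitating planets. The scope of the
results is discussed in Sec.~\ref{sec4}.

\section{Field equations and black holes in Ho\v{r}ava-Lifshitz
gravity}\label{sec2}

In coordinates adapted to the preferred foliation we write
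\begin{equation}
ds^2=-N^2c^2dt^2+g_{ij}(dx^i+b^idt)(dx^j+b^jdt),
\end{equation}
with lapse $N>0$ and shift $b^i$. The extrinsic curvature is
\begin{equation}
K_{ij}=\frac{1}{2N}\left(\dot g_{ij}-\pounds_b g_{ij}\right).
\label{K}
\end{equation}
The KS theory is the case $\lambda_g=1$, $\Lambda_W=0$ of the
infrared modified action \cite{KS,Park,HKL}, and takes the form
\begin{align}
S={}&\frac{c^4}{16\pi G}\int dt\,d^3x\,N\sqrt g\,
\Big[\frac{K_{ij}K^{ij}-K^2}{c^2}+R-\frac{2V}{\omega}\Big]
\nonumber\\
&+S_m, \label{action}\\
V={}&R_{ij}R^{ij}-\tfrac38R^2-2s\,C^{ij}R_{ij}+s^2C_{ij}C^{ij}.
\label{V}
\end{align}
The curvatures are those of $g_{ij}$, and
$C^{ij}=\epsilon^{ikl}\nabla_k(R^j{}_l-\frac14R\delta^j_l)$ is the
Cotton tensor. In the notation of Ref.~\cite{HKL},
$s=2/\mu\nu_g^2$. We allow any real $s$ and any $0<\omega<\infty$.

The matter action $S_m$ is taken to be generally covariant. This is
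the coupling for which planets and light follow geodesics, as assumed
in Ref.~\cite{HKL}. Since $V$ does not contain the shift, the
momentum constraint is that of GR,
\begin{equation}
{\cal M}_i\equiv\nabla_jK^j{}_i-\nabla_iK=-\frac{8\pi G}{c^2}J_i,
\label{mom}
\end{equation}
where $J_i$ is the momentum density measured by observers normal to
the slices.

The KS solution has $b^i=0$ and
\begin{align}
ds^2&=-(1-F)c^2dt^2+\frac{dr^2}{1-F}+r^2d\Omega^2,\nonumber\\
F&=\omega r^2\left(\sqrt{1+\frac{4GM}{c^2\omega r^3}}-1\right).
\label{KSsol}
\end{align}
For $M>0$ we have $F>0$ at all radii. The theory also has infinitely
many stationary spherical vacua with a radial shift \cite{CP}. One of
them is the Schwarzschild spacetime in its flat,
Painlev\'e-Gullstrand slicing. Indeed, $V$ and its first variation
vanish wherever $g_{ij}$ is flat, and there the field equations are
those of GR.

We shall need the additional constraint \cite{LiPang,BPS,HKG} in
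integral form. For a function $f$ define
\begin{equation}
I[f]=\int f\,V\sqrt g\,d^3x,
\end{equation}
and let $I'[f](\gamma)$ be its derivative along
$\delta g_{ij}=\gamma_{ij}$ at fixed $f$. Choose $f(x)$ and
$\tau(t)$ smooth and of compact support. The vector field
$(\tau f/N)(\partial_t-b^i\partial_i)$ generates the variations
\begin{equation}
\delta g_{ij}=2\tau fK_{ij},\qquad
\delta N=\dot\tau f-\tau b^i\partial_if .
\end{equation}
All of the action is invariant except the term proportional to
$\omega^{-1}\int I[N]dt$. The variation of $\int I[N]dt$ is
$-\int\tau\,\Xi[f]\,dt$, where
\begin{equation}
\Xi[f]=\frac{d}{dt}I[f]+I[b^i\partial_if]-I'[N](2fK).
\label{Xi1}
\end{equation}
The action is stationary on a solution, and hence
\begin{equation}
\Xi[f]=0\quad\text{for all }f.
\label{constraint}
\end{equation}
The factor $1/\omega$ has been divided out. Thus
Eq.~(\ref{constraint}) is the same for all finite $\omega$, and is
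absent only in GR.

Spatial covariance gives $I'[f](\pounds_bg)=-I[b^i\partial_if]$.
Together with Eq.~(\ref{K}), this yields the second form
\begin{equation}
\Xi[f]=I'[f](2NK)-I'[N](2fK).
\label{Xi2}
\end{equation}
Off shell, the variation above identifies $\Xi/\omega$, up to a
constant, with the smeared normal component of the divergence of the
gravitational side of the field equations. Therefore any solution of
the equations linearized about a vacuum, with a conserved source,
obeys $\delta\Xi[f]=0$.

\section{Solar System tests with the additional constraint}
\label{sec3}

We first regard planets and light as test bodies, that is, as sources
of the field equations linearized about the field of the Sun. We then
allow them arbitrary masses.

\subsection{The perihelion precession of Mercury}\label{secA}

Let us evaluate $\Xi$ for arbitrary spherically symmetric fields and
a radial function $f$. We write the spatial metric as
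$u^2dr^2+q^2d\Omega^2$, and set
\begin{equation}
y=q'/u,\qquad F=1-y^2,
\end{equation}
where a prime on a function denotes $\partial_r$. For the KS solution
this $F$ is the function in Eq.~(\ref{KSsol}). If $K_1$ and $K_2$ are
the radial and tangential eigenvalues of $K^i{}_j$, the component of
${\cal M}_i$ along the unit radial vector is
\begin{equation}
{\cal M}=-\frac2q\left[\frac{(qK_2)'}{u}-yK_1\right].
\end{equation}

The Cotton tensor vanishes for every spherical metric, so the terms
containing $s$ contribute neither to $I$ nor to its spherical
variations. The sectional curvatures are $k_t=F/q^2$ and
$k_r=-y'/uq$, and $V=\frac12k_t^2-2k_tk_r$. Consequently
\begin{equation}
I[f]=4\pi\int f\left(\frac{2Fy'}{q}+\frac{uF^2}{2q^2}\right)dr .
\label{Isph}
\end{equation}
Under $\delta g_{ij}=2\varphi K_{ij}$, with $\varphi$ radial, we have
$\delta u=\varphi uK_1$, $\delta q=\varphi qK_2$, and
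\begin{equation}
\delta y=\frac{qK_2}{u}\,\varphi'-\frac{q{\cal M}}{2}\,\varphi .
\end{equation}
We now use $\delta(Fy')=(F\delta y)'$ and integrate by parts. The
coefficient of $\delta y$ in the integrand becomes
\begin{equation}
-2F\left(\frac fq\right)'-\frac{2fuFy}{q^2}=-\frac{2Ff'}{q}.
\end{equation}
The remaining terms are proportional to $f\varphi$, so that
\begin{align}
I'[f](2\varphi K)=4\pi\int\Big(&F{\cal M}f'\varphi
-\frac{2FK_2}{u}f'\varphi'\nonumber\\
&+Zf\varphi\Big)dr,
\end{align}
with $Z$ independent of $f$ and $\varphi$. This formula holds when
either function has compact support. The last two terms are symmetric
in $f$ and $\varphi$, and cancel in Eq.~(\ref{Xi2}). We obtain the
identity
\begin{equation}
\Xi[f]=4\pi\int N^2F{\cal M}\left(\frac fN\right)'dr .
\label{Xisph}
\end{equation}

Take as background any spherical vacuum solution in a shell outside
the Sun. Consider a solution of the linearized equations with a
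conserved source, neither of which needs to be symmetric. For radial
$f$, $\delta\Xi[f]$ is a rotationally invariant linear functional of
the perturbation. It therefore equals its value on the average of the
perturbation over rotations, to which Eq.~(\ref{Xisph}) applies.

On the background ${\cal M}=0$, so only $\delta{\cal M}$ contributes.
By Eq.~(\ref{mom}), the condition $\delta\Xi=0$ then reads
\begin{equation}
\left(N^2F\bar J\right)'=0,
\end{equation}
where $\bar J$ is the spherical mean of the radial momentum density
of the source. If at each time some layer of the shell is free of
matter, it follows that
\begin{equation}
F\bar J=0 .
\label{flux}
\end{equation}
The linearized equations have smooth coefficients, so the argument is
also valid for distributional sources.

For a particle, $\sqrt g\,J_i=p_i\delta^3(x-x(t))$, where $p_i$ is a
positive multiple of $g_{ij}(\dot x^j+b^j)$. Equation (\ref{flux})
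requires
\begin{equation}
F\,\left(\dot r+b^r\right)=0
\label{particle}
\end{equation}
along the trajectory. Since Eq.~(\ref{flux}) is local in $t$ and $r$,
bodies located at other radii do not alter this condition.

Suppose now that the background is stationary, with $r$ the areal
radius. An eccentric orbit crosses each radius between perihelion and
aphelion with both signs of $\dot r$, and the two values cannot both
equal $-b^r(r)$. Hence $F=0$ throughout this range, and the slices
are flat there. The field equations reduce to the vacuum Einstein
equations, and Birkhoff's theorem applies. We have thus proved the
following.

{\it If a stationary spherical vacuum admits a test particle on an
eccentric orbit as a source, then in the shell swept by the orbit it
is the Schwarzschild spacetime with flat slices. In particular, the
KS solution admits no such source for any finite $\omega$.} The
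perihelion advance on an admissible background is exactly that of GR.

A finite size of the test body does not remove the obstruction. In
the KS field $\bar J$ is proportional to the flux of the conserved
Killing energy, so by Eq.~(\ref{flux}) the energy inside each sphere
is constant. A body of radius $R_p$ cannot then pass entirely through
any sphere, which limits the eccentricity to $e\lesssim R_p/a$. For
Mercury, $R_p=2.44\times10^8$~cm and $a=5.791\times10^{12}$~cm give
\begin{equation}
e\lesssim4.2\times10^{-5}\qquad\text{for every finite }\omega,
\end{equation}
whereas the observed value is $e=0.2056$.

\subsection{Light deflection and radar echo delay}

The derivation of Eq.~(\ref{particle}) applies equally to a massless
particle, and so to a short light pulse. In the KS field, where
$b^r=0$ and $F>0$, it gives $\dot r=0$. A pulse that approaches the
Sun and recedes from it is therefore not an admissible source for any
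finite $\omega$.

On a general stationary spherical vacuum, a ray coming from and
returning to infinity crosses every radius beyond its closest
approach in both directions. A radar signal and its echo do the same
for every radius on their path. As before, $F$ vanishes in these
regions, and the metric there is Schwarzschild. {\it Whenever the
linearized equations can be solved for the pulse, its deflection and
its echo delay have exactly the values predicted by GR.}

\subsection{Gravitating planets in the post-Newtonian approximation}
\label{secC}

Inside a real planet the curvature is much larger than that due to
the Sun, so linearization about the solar field might be suspected of
causing the obstruction. We therefore turn to the Newtonian limit, in
which the mass ratios are arbitrary.

We fix units of length and time and regard $c$ as a large parameter.
For $0\leq t\leq T$, let $\rho\geq0$ be a smooth density of compact
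support and total mass $M>0$. Let $U$ be its Newtonian potential,
$\Delta U=-4\pi G\rho$. Consider an exact smooth solution in a
coordinate ball, written as
\begin{equation}
g_{ij}=\delta_{ij}+c^{-2}h_{ij},\qquad N=1+c^{-2}n .
\end{equation}
With $w=1+r$ and spatial derivatives $\partial$, we define on this
ball and time interval
\begin{equation}
\|X\|_p=\max_{0\leq k\leq6}\ \sup\ w^{p+k}|\partial^kX| .
\end{equation}
We fix $\frac12<p\leq1$ and $0\leq\beta\leq1$, and assume the weak
field bounds
\begin{equation}
\|h\|_p,\ \|\dot h\|_p,\ \|n\|_0,\ \|b\|_\beta,\
\sup w^{p+1}|J|\ \leq A .
\label{bounds}
\end{equation}
We take $A$ so large that $\|U\|_1\leq A$ on all of space, and $c$ so
large that $|h|,|n|\leq c^2/2$. Below, implied constants depend only
on $A$, $T$, $p$, $s$ and $G$, and never on $\omega$, $c$ or the size
of the ball.

The quantity
\begin{equation}
\eta=\|h-2U\delta\|_p+\|b\|_\beta
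\label{eta}
\end{equation}
measures the departure from the KS form. Indeed, in isotropic
coordinates outside the Sun the KS field has $b^i=0$ and
$h_{ij}=2U\delta_{ij}+O(c^{-2})$. A standard post-Newtonian metric
likewise has $\eta=O(c^{-2})$. We say that a sequence of solutions
with $c\to\infty$ has a {\it Newtonian limit of KS type} if
Eq.~(\ref{bounds}) holds uniformly and $\eta\to0$, at any rate
whatever.

To expand the constraint we use flat indices and the operator
$(\curl X)_{ij}=\epsilon_{iab}\partial_aX_{bj}$. Let $P(h)$ be the
linearization of $R_{ij}-\frac14Rg_{ij}$. The linearized Einstein
tensor is
\begin{equation}
{\cal G}(h)_{ij}=P_{ij}-\delta_{ij}P_{kk}
=\tfrac12\epsilon_{iab}\epsilon_{jkl}\partial_a\partial_kh_{bl}.
\end{equation}
Both $\curl$ and ${\cal G}$ are formally self-adjoint, and
$2{\cal G}(X)=\curl^2X$ whenever $X$ and $\curl X$ are symmetric. The
linearized Cotton tensor is $C=\curl P$. This tensor and its repeated
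curls are symmetric, traceless and divergence free. Furthermore,
\begin{equation}
P(2U\delta)_{ij}=-\partial_i\partial_jU,\qquad\curl P(2U\delta)=0 .
\label{PU}
\end{equation}

The quadratic part of $V$ is
$P\cdot{\cal G}-2s\,C\cdot P+s^2C\cdot C$. Its value at $h=2U\delta$
is
\begin{equation}
\sigma=\partial_i\partial_jU\,\partial_i\partial_jU-(\Delta U)^2,
\end{equation}
and therefore
\begin{equation}
c^4\sqrt g\,V=\sigma+O\!\left((\eta+c^{-2})\,w^{-2p-4}\right).
\label{Vexp}
\end{equation}

Next we write $I'[N](\gamma)=\int{\cal E}^{ij}\gamma_{ij}\,d^3x$.
When contracted with a traceless tensor, $\delta P$ can be replaced
by $\delta{\cal G}$. The three quadratic terms thus have the
variations
\begin{align}
\delta\!\int P\cdot{\cal G}&=2\!\int P\cdot\delta{\cal G}
=\int\curl^2P\cdot\delta h,\nonumber\\
\delta\!\int C\cdot P&=2\!\int C\cdot\delta{\cal G}
=\int\curl^3P\cdot\delta h,\nonumber\\
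\delta\!\int C\cdot C&=2\!\int\curl C\cdot\delta{\cal G}
=\int\curl^4P\cdot\delta h .
\end{align}
The first line reflects the linearized Weyl invariance of
$\int(R_{ij}R^{ij}-\frac38R^2)$, familiar from three-dimensional
massive gravity \cite{NMG}.

By Eq.~(\ref{PU}), the part $2U\delta$ of $h$ drops out of all three
variations. The linear part of ${\cal E}$ is then $c^{-2}B$, where
\begin{equation}
B=\curl^2Y,\qquad Y=(1-s\curl)^2P(h-2U\delta).
\label{B}
\end{equation}
The tensors $Y$, $\curl Y$ and $B$ are symmetric, and $B$ is
divergence free. They satisfy
\begin{equation}
Y=O(\eta\,w^{-p-2}),\qquad B=O(\eta\,w^{-p-4}).
\label{YB}
\end{equation}
Each term of ${\cal E}$ contains between four and six derivatives, at
least one of which acts on $g$. Hence the nonlinear terms obey
\begin{equation}
c^4{\cal E}=c^2B+O(w^{-p-4}).
\label{Eexp}
\end{equation}

Finally, Eq.~(\ref{K}) gives exactly
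\begin{align}
K_{ij}&=-\partial_{(i}b_{j)}+c^{-2}\kappa_{ij},\nonumber\\
\kappa_{ij}&=\frac{\dot h_{ij}-\pounds_bh_{ij}
+2n\,\partial_{(i}b_{j)}}{2N}.
\label{Kexp}
\end{align}
Thus $\kappa=O(w^{-p})$, $\partial\kappa=O(w^{-p-1})$, and
$K_{ij}=O((\eta+c^{-2})w^{-p})$.

Let $f$ be supported in the ball, with $f=O(w^2)$ and
$\partial f=O(w)$. We insert Eqs.~(\ref{Vexp}), (\ref{Eexp}) and
(\ref{Kexp}) into $c^4\Xi[f]=0$, using the form (\ref{Xi1}). The term
$c^4I[b^i\partial_if]$, the term $f\kappa\cdot B$, and all the
remainders are bounded by a constant times
\begin{equation}
(\eta+c^{-2})\int w^{-2p-2}\,d^3x .
\end{equation}
This integral converges on all of space because $p>\frac12$. In the
one term that carries a factor $c^2$ we integrate by parts, using
$\partial_iB_{ij}=0$. After integration over time the result is
\begin{align}
\left[\int f\sigma\,d^3x\right]_{t_1}^{t_2}
={}&2c^2\int_{t_1}^{t_2}\!dt\int B_{ij}\,\partial_if\,b_j\,d^3x
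\nonumber\\
&+O(\eta+c^{-2}).
\label{master}
\end{align}

For fixed $f$ the first term on the right is $O(c^2\eta^2)$. Suppose
that Eq.~(\ref{bounds}) holds and $c\eta\to0$ in some fixed ball, as
in any post-Newtonian expansion. Then Eq.~(\ref{master}) shows that
$\dot\sigma=0$ in that ball.

Assume also that the ball lies in the exterior region, by which we
mean the unbounded connected component of the space free of matter.
There $U$ and $\dot U$ are harmonic, so
$\dot\sigma=2\,\partial_i\partial_jU\,\partial_i\partial_j\dot U$ is
analytic in $x$. It must then vanish in the whole exterior. If
$\dot U$ did not vanish there, it would have a leading multipole
$r^{-l-1}H_l(\theta,\phi)\not\equiv0$. Since $U=GM/r+O(r^{-2})$, we
would find
\begin{equation}
\dot\sigma=\frac{6GM(l+1)(l+2)}{r^{l+6}}\,H_l+O(r^{-l-7}),
\end{equation}
which is a contradiction.

{\it If the weak field bounds hold and $\eta=o(1/c)$ in any one ball
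of the exterior region, then $U$ is static in the entire exterior
region.} No assumption has been made on the foliation inside the
bodies or at infinity. The quadrupole moment of two orbiting bodies
varies in time, so the theory has no post-Newtonian two-body orbits,
not even circular ones.

\subsection{Gravitating planets beyond the post-Newtonian
approximation}\label{secD}

The preceding result leaves room for a nonlinear recovery of
Newtonian motion. Tilting the foliation so as to produce a shift $b$
changes $h$ by terms of order $b^2$. For $b\sim c^{-2/3}$ the first
term on the right of Eq.~(\ref{master}) is then of order one,
although $\eta$ still tends to zero. We now exclude this possibility,
and all other rates of convergence, by choosing a function $f$ for
which the factor $c^2$ cancels.

Let the solution be given in the ball $r<L$, with $L\geq2$. Take
$f=r^2\chi(r/L)$, where $\chi$ is a fixed smooth function equal to
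one on $[0,\frac12]$ and to zero near and beyond $1$. Then
\begin{equation}
\partial_if=2\vartheta x_i,\qquad
\vartheta=\chi+\frac{r}{2L}\chi' .
\end{equation}
We have $\vartheta=1$ for $r\leq L/2$, and
$\partial^k\vartheta=O(L^{-k})$.

The left side of Eq.~(\ref{master}) follows from the identity
\begin{equation}
\sigma=\partial_i\partial_j\left(\delta_{ij}|\nabla U|^2
-\partial_iU\,\partial_jU\right).
\end{equation}
The Hessian of $f$ is uniformly bounded, and equals $2\delta_{ij}$
for $r\leq L/2$. Two integrations by parts give
\begin{align}
\int f\sigma\,d^3x&=4\int|\nabla U|^2d^3x+O(L^{-1})\nonumber\\
&=-32\pi G\,W+O(L^{-1}),
\label{left}
\end{align}
where $W=-\frac12\int\rho U\,d^3x$ is the total Newtonian potential
energy.

For the right side, note that any symmetric tensor $X$ satisfies
\begin{equation}
(\curl X)_{ij}x_j=\epsilon_{iab}\partial_a(X_{bj}x_j),
\end{equation}
because $\epsilon_{iab}X_{ba}=0$. Applying this to $\curl Y$ and then
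to $Y$, we obtain from Eq.~(\ref{B})
\begin{equation}
B_{ij}x_j=(\nabla\times\nabla\times v)_i,\qquad v_i=Y_{ij}x_j ,
\end{equation}
with $v=O(\eta\,w^{-p-1})$ by Eq.~(\ref{YB}). Both curls can now be
moved onto the shift,
\begin{equation}
2c^2\!\int B_{ij}\,\partial_if\,b_j\,d^3x
=4c^2\!\int v\cdot\nabla\times\nabla\times(\vartheta b)\,d^3x .
\label{right}
\end{equation}

The double curl of $b$ is controlled by the momentum constraint.
Indeed, Eq.~(\ref{Kexp}) gives
\begin{equation}
{\cal M}_i=\tfrac12(\nabla\times\nabla\times b)_i
+O(c^{-2}w^{-p-1}),
\end{equation}
where the remainder contains the derivatives of $\kappa$ and the
differences between $g$, $\nabla$ and their flat counterparts. From
Eq.~(\ref{mom}) and the bound on $J$ we find
\begin{equation}
\nabla\times\nabla\times b=O(c^{-2}w^{-p-1}),
\end{equation}
however slowly $b$ itself tends to zero.

The part of Eq.~(\ref{right}) in which $\vartheta$ is not
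differentiated is therefore $O(\eta\int w^{-2p-2}d^3x)=O(\eta)$. The
other part is supported in $L/2\leq r\leq L$, and is of order
\begin{equation}
c^2\cdot\eta L^{-p-1}\cdot\eta L^{-\beta-2}\cdot L^3
=c^2\eta^2L^{-p-\beta}.
\end{equation}
Combining these estimates with Eqs.~(\ref{master}) and (\ref{left}),
we arrive at our main result.

{\it For every finite $\omega$, each solution that obeys the bounds
(\ref{bounds}) in $r<L$ satisfies, for all $t_1,t_2\in[0,T]$,
\begin{equation}
|W(t_2)-W(t_1)|\leq C_*\left(\eta+\frac1{c^2}+\frac1L
+\frac{c^2\eta^2}{L^{p+\beta}}\right),
\label{main}
\end{equation}
where $C_*$ depends only on $A$, $T$, $p$, $s$ and $G$.}

If the bounds hold on all of space, we may let $L\to\infty$ at fixed
$c$, and the last two terms disappear. Alternatively, for the usual
falloff $p=\beta=1$, we may take $L$ proportional to $c$. The last
term is then $O(\eta^2)$, and only the near zone is involved. In
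either case, {\it a Newtonian limit of KS type has constant total
potential energy.}

Consider two spherical bodies with fixed density profiles and masses
$M_\odot$ and $m$, at separation $d(t)$. Their potential energy is
$W={\rm const}-GM_\odot m/d$. Between perihelion and aphelion it
changes by
\begin{equation}
\Delta W=\frac{2GM_\odot m\,e}{a(1-e^2)} .
\end{equation}
A Newtonian limit of KS type therefore requires $e=0$, for any masses
and any finite $\omega$. For Mercury, with $m=3.30\times10^{26}$~g,
one has instead $\Delta W=3.2\times10^{39}$~erg. Any sequence of
solutions for such an orbit that obeys Eq.~(\ref{bounds}) on all of
space must stay a finite distance from the KS form,
\begin{equation}
\liminf_{c\to\infty}\eta\ \geq\ \Delta W/C_*>0 .
\label{gap}
\end{equation}
Since $C_*$ does not depend on $\omega$, this remains true if
$\omega$ grows arbitrarily fast along the sequence.

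The term $\eta$ in Eq.~(\ref{main}) cannot be omitted. A smooth,
marginally bound spherical dust cloud in GR has a slicing with $N=1$,
$g_{ij}=\delta_{ij}$, $J_i=0$ and $b^r=\sqrt{2Gm(t,r)/r}$, where
$m(t,r)$ is the enclosed mass. Its slices are flat, so it solves the
present field equations for every $\omega$ and $c$. Its potential
energy changes during the collapse, and its $\eta$ is of order one.

\section{Discussion and concluding remarks}\label{sec4}

We have reconsidered the Solar System tests of the KS solution,
requiring that the bodies used in the tests be compatible with the
field equations. The geodesics of the KS metric approach those of GR
as $\omega$ grows, and so their study can only yield a finite lower
bound on $\omega$, whatever the accuracy of the data. The constraint
(\ref{constraint}) does not weaken as $\omega$ grows. In the test
body limit it forbids eccentric orbits, deflected light pulses and
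radar echoes in the KS field. In a Newtonian limit of KS type it
forbids any change of the total potential energy. Within either
description, an orbit with the eccentricity of Mercury is possible
only if
\begin{equation}
1/\omega=0 .
\end{equation}
This removes the whole range of finite values left open by the Solar
System bounds \cite{HKL,Liu,Iorio} and by the gravitational wave
bound \cite{GW}.

Our results concern these two limits, and they do not exclude every
solution of the action (\ref{action}). We have not evaluated $C_*$,
and we do not claim a numerical lower bound on $\eta$ at the physical
value of $c$. The gap (\ref{gap}) may be small for the Solar System,
where $\Delta W$ is a small fraction of the binding energy of the
Sun. Solutions with orbiting bodies and a shift that survives in the
Newtonian limit may exist, but they would not be of KS type. Among
stationary spherical backgrounds, Sec.~\ref{secA} leaves only the
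Schwarzschild geometry with flat slices in the region probed, and on
it the classical tests do not depend on $\omega$.

The arguments rely on the generally covariant coupling of matter and
on the particular action of the KS theory. They do not apply to
$\lambda_g\neq1$, or to the extension containing gradients of the
lapse \cite{healthy}. Nor do they apply to other theories that share
the metric (\ref{KSsol}), such as that of Ref.~\cite{Clifton}, for
which the geodesic bounds retain their usual meaning.

\begin{thebibliography}{99}

\bibitem{Horava} P. Ho\v{r}ava, Phys. Rev. D {\bf 79}, 084008 (2009).

\bibitem{KS} A. Kehagias and K. Sfetsos, Phys. Lett. B {\bf 678}, 123
(2009).

\bibitem{Park} M.-I. Park, JHEP {\bf 09}, 123 (2009).

\bibitem{HKL} T. Harko, Z. Kov\'acs and F. S. N. Lobo,
arXiv:0908.2874.

\bibitem{Liu} M. Liu {\it et al.}, arXiv:1010.6149.

\bibitem{Horvath} Z. Horv\'ath {\it et al.}, arXiv:1105.0765.

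\bibitem{Iorio} L. Iorio and M. L. Ruggiero, arXiv:0909.2562;
arXiv:1012.2822.

\bibitem{Clifton} T. Clifton, P. Carrilho, P. G. S. Fernandes and
D. J. Mulryne, arXiv:2006.15017.

\bibitem{GW} A. A. Ara\'ujo Filho, J. L. A. Silva, N. Heidari,
J. Zhu, I. P. Lobo and V. B. Bezerra, arXiv:2607.17431.

\bibitem{LiPang} M. Li and Y. Pang, arXiv:0905.2751.

\bibitem{BPS} D. Blas, O. Pujol\`as and S. Sibiryakov,
arXiv:0906.3046.

\bibitem{HKG} M. Henneaux, A. Kleinschmidt and G. Lucena G\'omez,
arXiv:0912.0399.

\bibitem{DP} D. O. Devecio\u{g}lu and M.-I. Park, arXiv:2001.02556.

\bibitem{CNPS} C. Charmousis, G. Niz, A. Padilla and P. M. Saffin,
arXiv:0905.2579.

\bibitem{BR} J. Bellor\'{\i}n and A. Restuccia, arXiv:1004.0055.

\bibitem{Vain} K. Izumi and S. Mukohyama, arXiv:1105.0246;
A. E. G\"umr\"uk\c{c}\"uo\u{g}lu, S. Mukohyama and A. Wang,
arXiv:1109.2609.

\bibitem{CP} D. Capasso and A. P. Polychronakos, arXiv:0911.1535;
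D. Capasso, arXiv:1010.4326.

\bibitem{NMG} E. A. Bergshoeff, O. Hohm and P. K. Townsend, Phys.
Rev. Lett. {\bf 102}, 201301 (2009); S. Deser, Phys. Rev. Lett.
{\bf 103}, 101302 (2009).

\bibitem{healthy} D. Blas, O. Pujol\`as and S. Sibiryakov, Phys. Rev.
Lett. {\bf 104}, 181302 (2010).

\end{thebibliography}

\end{document}
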